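# Approximate Nearest Neighbors Among Line Segments by Greedy Slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate nearest-neighbor searching is well understood for points in fixed dimension, but much less so for extended objects. For $n$ disjoint line segments in $\mathbb{R}^d$ of spread $\Delta$, Abdelkader and Mount obtained a data structure with $O((n^2/\varepsilon^d)\log(\Delta/\varepsilon))$ storage that reports a $(1+\varepsilon)$-approximate nearest segment in time $O(\log(\max(n,\Delta)/\varepsilon))$. We give a short, self-contained proof of their theorem. Around each segment, and at each scale, we build a lookup table by greedily slicing a grid of parallel columns into boxes. The analysis rests on two elementary facts about the distance to a segment and involves no volume estimates.

## 1 Introduction

Finding the object closest to a query point is among the basic tasks of geometric computing. Exact solutions become expensive as the dimension grows, which has made approximation the method of choice. For points in fixed dimension, an *approximate Voronoi diagram* (AVD) achieves logarithmic query time with near-linear storage [3, 7]. Such a diagram covers space by simple cells, each holding one *representative* that is an acceptable answer throughout the cell.

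This paper concerns a set $S$ of $n\ge 2$ pairwise disjoint closed line segments in $\mathbb{R}^d$, where $d$ is a constant. Write $\operatorname{dist}(q,s)$ for the Euclidean distance from a point $q$ to a segment $s$, and let $\rho(q)=\min_{s\in S}\operatorname{dist}(q,s)$. A segment $s\in S$ is an *$\varepsilon$-approximate nearest neighbor* ($\varepsilon$-ANN) of $q$ if $\operatorname{dist}(q,s)\le(1+\varepsilon)\rho(q)$. Segments are harder to handle than points, since an AVD for them may require $\Omega(n^2)$ cells [1, 7].

Let $D$ be the diameter of the union of the segments, and let $\delta$ be the least distance between two of them. The *spread* of $S$ is $\Delta=D/\delta$. As usual, we take $0<\varepsilon\le1$, read logarithms in asymptotic bounds as being at least $1$, and work in the real RAM. Our goal is a simple proof of the following result.

**Theorem 1** (Abdelkader and Mount [1]). *Any $n$ disjoint line segments in $\mathbb{R}^d$ with spread $\Delta$ can be stored in $O((n^2/\varepsilon^d)\log(\Delta/\varepsilon))$ space so that an $\varepsilon$-ANN of any query point can be found in time $O(\log(\max(n,\Delta)/\varepsilon))$.*

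The idea is as follows. Given a segment within distance $r$ of the query point, one table lookup yields a nearest segment up to additive error $r/4$. Either the new segment is within distance $r/2$, and we repeat at that scale, or the true distance exceeds $r/4$, and one lookup in a finer table finishes the query. A lookup ordinarily requires binary search. However, each cell of a coarse table meets only $O(1)$ cells of the next one, so only the first and last lookups need it.

The closest earlier work is the original proof [1], the only one known to us. It covers space by ellipsoids inscribed in *capsules*, each an intersection of $n$ cylinders and balls. Its analysis involves an expansion-containment lemma proved by cases, a local feature size, John's theorem, packing bounds, and a volume-based charging scheme. None of these is needed here. We do keep the overall plan of [1]: cells elongated along nearby segments, a descent through halving scales in a graph of constant out-degree, and a count by pairs of segments. Other related structures are those of Mahabadi [9] for lines in high dimensions and of Agarwal, Rubin, and Sharir [2] for flats in fixed dimension. They avoid the spread but do not give the bounds of Theorem 1.

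Several ingredients have precedents elsewhere. The descent through scales follows navigating nets [8], and replacing repeated binary searches by pointers is the idea behind fractional cascading [4]. Cheng and Huang [5] cut a packing of lines into pieces holding precomputed answers, for approximate segment shooting. Counting a bounded number of events per pair and scale is familiar from kinetic data structures [6]. What we add is the greedy slicing rule and the overlap bound that it yields (Lemma 5). No result from these works is used in the proof.

Section 2 establishes the two facts about distance functions. Section 3 builds and analyzes the tables, and Section 4 links them into the data structure.

## 2 Truncating the Distance Functions

At scale $r>0$, only distances of order $r$ matter. For $t\in S$, we therefore define the *truncated distance*
$$f_{t,r}(x)=\min\{\operatorname{dist}(x,t),\,2r\}.$$
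This function is $1$-Lipschitz. The *oscillation* of a function on a compact set is its maximum there minus its minimum. Our first lemma limits how much a truncated distance can oscillate along a line.

**Lemma 2.** *The oscillations of $f_{t,r}$ on non-overlapping subsegments of a line sum to at most $4r$.*

*Proof.* The function $\operatorname{dist}(\cdot,t)$ is convex, so along a line it is first nonincreasing and then nondecreasing. The same is true of $f_{t,r}$, whose values lie in $[0,2r]$. Its total variation along the line is therefore at most $4r$. ∎

The second lemma says that the segments running alongside a given segment $\tau$ induce only a constant number of essentially different distance functions on it, however long $\tau$ is.

**Lemma 3.** *Let $\tau=\overline{ab}$ be any segment. The segments of $S$ within distance $2r$ of both $a$ and $b$ can be divided into $O(1)$ classes so that any $t,t'$ in the same class satisfy*
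$$|\operatorname{dist}(x,t)-\operatorname{dist}(x,t')|\le r/128\qquad\text{for all }x\in\tau.$$

*Proof.* For such a segment $t$, let $u_t$ and $v_t$ be its points nearest to $a$ and $b$, respectively. The point of $t$ nearest to $x$ is found by projecting $x$ onto the line supporting $t$ and clamping the result to $t$. As $x$ moves from $a$ to $b$, this point moves monotonically from $u_t$ to $v_t$. Hence $\operatorname{dist}(x,t)=\operatorname{dist}(x,\overline{u_tv_t})$ for all $x\in\tau$.

The points $u_t$ and $v_t$ lie in the balls of radius $2r$ about $a$ and $b$. Partition each ball into $O(1)$ parts of diameter at most $r/128$, and classify $t$ by the pair of parts containing $u_t$ and $v_t$. If $t$ and $t'$ are in the same class, then $(1-\lambda)u_t+\lambda v_t$ is within $r/128$ of $(1-\lambda)u_{t'}+\lambda v_{t'}$ for every $\lambda\in[0,1]$. The distances from any point to $\overline{u_tv_t}$ and to $\overline{u_{t'}v_{t'}}$ thus differ by at most $r/128$. ∎

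## 3 Anisotropic Tables

Fix a segment $s\in S$, a scale $r>0$, and a precision $0<\gamma\le1$, and put $h=\gamma r/16$. We construct a *table* $T(s,r,\gamma)$ as follows.

Choose orthonormal coordinates in which $s=[0,L]\times\{0\}^{d-1}$. The box $[-r,L+r]\times[-r,r]^{d-1}$ contains every point within distance $r$ of $s$. Divide $[-r,r]^{d-1}$ by a uniform grid into $O(1/\gamma^{d-1})$ cubes of diameter at most $h$. This divides the box into *columns* parallel to $s$. The *axis* of a column is the segment through the centers of its cross-sections, so each point of a cross-section is within $h/2$ of the axis point in that cross-section.

Next, slice each axis greedily. Starting at one end, cut off the longest piece on which every function $f_{t,r}$, for $t\in S$, has oscillation at most $h$, and repeat on what remains. Every piece but the last has length at least $h$, so the process ends. By continuity and maximality, every piece but the last has a *witness*, that is, a segment $t\in S$ for which $f_{t,r}$ has oscillation exactly $h$ on the piece.

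Finally, cut the column orthogonally at the ends of the pieces. The resulting closed boxes are the *cells* of the table. Each cell stores, as its *representative*, a segment of $S$ nearest to the center of the cell. Every point of a cell is within $h/2$ of the cell's piece, so the Lipschitz property gives
$$\text{every }f_{t,r}\text{ has oscillation at most }2h=\gamma r/8\text{ on every cell.}\tag{1}$$

### 3.1 Size and Accuracy

We first show that a table is small and answers nearby queries with a small additive error.

**Lemma 4.** *The table $T(s,r,\gamma)$ has $O(n/\gamma^d)$ cells. If $\operatorname{dist}(q,s)\le r$, then a cell containing $q$ can be found in time $O(\log(n/\gamma))$, and the representative $t$ of any such cell satisfies*
$$\operatorname{dist}(q,t)\le\rho(q)+\gamma r/4.$$

*Proof.* By Lemma 2, a segment is a witness for at most $4r/h=64/\gamma$ pieces of one axis. Each of the $O(1/\gamma^{d-1})$ columns thus has at most $1+64n/\gamma$ cells. To locate $q$, use $d-1$ binary searches to find its column and one more to find its cell.

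Let $x$ be the center of the cell, and let $t^*$ be a segment nearest to $q$. By (1) and the choice of $t$,
$$f_{t,r}(q)\le f_{t,r}(x)+2h\le f_{t^*,r}(x)+2h\le f_{t^*,r}(q)+4h\le\rho(q)+\gamma r/4.\tag{2}$$
Since $\rho(q)\le r$, the right side is less than $2r$. Therefore $f_{t,r}(q)=\operatorname{dist}(q,t)$. ∎

### 3.2 Overlap Between Consecutive Scales

The next lemma allows a query to pass from one table to another in constant time. It repeats the witness count above, with classes in place of individual segments.

**Lemma 5.** *For any $s,s'\in S$, each cell $C$ of $T(s,r,1)$ meets $O(1)$ cells of $T(s',r/2,1)$.*

*Proof.* The table $T(s',r/2,1)$ has $O(1)$ columns, so it suffices to consider one of them. Its slicing parameter is $h=r/32$. The intersection of $C$ with the column is convex and hence projects onto an interval of the axis. The cells that meet $C$ are those whose pieces meet this interval. Discard the first and the last of them, and suppose that some remain. Each remaining piece has a witness, and together these pieces form a segment $\tau$ contained in the interval.

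Every point of $\tau$ lies in a cross-section that meets $C$, so it is within $r/64$ of $C$. Applying (1) to $C$, we see that every $f_{t,r}$ has oscillation at most $r/8+r/32<r$ on $\tau$.

Let $t$ be a witness of a piece of $\tau$. Then $f_{t,r/2}=\min\{\operatorname{dist}(\cdot,t),r\}$ is not constant on $\tau$, so $\operatorname{dist}(x,t)<r$ for some $x\in\tau$. By the preceding bound, $f_{t,r}<2r$ on all of $\tau$. In particular, $t$ is within distance $2r$ of both endpoints of $\tau$, and it belongs to one of the $O(1)$ classes of Lemma 3.

Fix a class and a member $t_0$ of it. If a piece of $\tau$ has a witness $t$ in this class, then $f_{t_0,r/2}$ and $f_{t,r/2}$ differ by at most $r/128$ on the piece. The oscillation of $f_{t_0,r/2}$ there is thus at least $r/32-2r/128=r/64$. By Lemma 2, these oscillations sum to at most $2r$. Each class therefore accounts for at most $128$ pieces. ∎

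## 4 The ANN Data Structure

We now assemble the tables. Let $r_i=2^{-i}(1+1/\varepsilon)D$, and let $m$ be the least integer with $r_m\le\delta/2$. Then $m=O(\log(\Delta/\varepsilon))$. For each $s\in S$ and each level $0\le i<m$, store the *coarse table* $T(s,r_i,1)$ and the *fine table* $T(s,r_i,\varepsilon)$. A coarse cell at level $i<m-1$ with representative $t$ also stores pointers to its *children*, the cells of $T(t,r_{i+1},1)$ that it meets. By Lemma 5, it has $O(1)$ children.

A query $q$ is answered as follows.

1. Let $s$ be any segment of $S$. If $\operatorname{dist}(q,s)>r_0$, report $s$ and stop.
2. For $i=0,\dots,m-1$, find a cell of $T(s,r_i,1)$ containing $q$, and let $t$ be its representative.
   - If $\operatorname{dist}(q,t)\le r_{i+1}$, replace $s$ by $t$ and continue.
   - Otherwise, report the representative of a cell of $T(s,r_i,\varepsilon)$ containing $q$, and stop.
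3. Report $s$.

The tests ensure that $\operatorname{dist}(q,s)\le r_i$ when iteration $i$ begins, so Lemma 4 applies to every lookup. We verify correctness first and then bound the costs.

**Lemma 6.** *The reported segment is an $\varepsilon$-ANN of $q$.*

*Proof.* Every $s\in S$ satisfies $\operatorname{dist}(q,s)\le\rho(q)+D$. If the search stops in Step 1, then $\rho(q)>r_0-D=D/\varepsilon$, so the error $D$ is less than $\varepsilon\rho(q)$.

If it stops in iteration $i$ of Step 2, then Lemma 4 for the coarse table gives $r_i/2<\operatorname{dist}(q,t)\le\rho(q)+r_i/4$. Hence $\rho(q)>r_i/4$. By Lemma 4 for the fine table, the error is at most $\varepsilon r_i/4<\varepsilon\rho(q)$.

If it reaches Step 3, then $\operatorname{dist}(q,s)\le r_m\le\delta/2$. Every other segment is at distance at least $\delta/2$ from $q$, so $s$ is an exact nearest neighbor. ∎

**Lemma 7.** *The structure uses $O((n^2/\varepsilon^d)\log(\Delta/\varepsilon))$ storage and answers a query in time $O(\log(\max(n,\Delta)/\varepsilon))$.*

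*Proof.* There are $2nm$ tables. Each has $O(n/\varepsilon^d)$ cells by Lemma 4, and each cell takes constant space, including its pointers. This gives the storage bound.

The first coarse lookup and the fine lookup, if any, take $O(\log(n/\varepsilon))$ time by Lemma 4. In every later coarse lookup, the cell we seek shares the point $q$ with the previous cell, so it is a child of that cell. We find it by testing $O(1)$ boxes for membership. The total time is $O(m+\log(n/\varepsilon))$. ∎

Lemmas 6 and 7 together prove Theorem 1.

**Remark.** Like the structure of [1], this one yields an AVD with convex cells. A fine cell at scale $r$ in which a search ends contains a point $q$ with $r/4<\rho(q)\le r$. By (1), $r/8\le\rho(y)\le 9r/8$ for every $y$ in that cell, and then (2), applied to $y$, shows that the representative is a $2\varepsilon$-ANN of $y$. After halving $\varepsilon$, these cells and the $r_m$-neighborhoods of the segments form an AVD covering all queries that pass Step 1. For the other queries, any segment is a valid answer.

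## 5 Conclusions and Future Work

We have derived the bounds of Abdelkader and Mount from a single kind of table, used at two precisions. Greedy slicing gives every cut a witness. Counting witnesses by segment bounds the storage, and counting them by class bounds the out-degree. Disjointness serves only to provide a smallest scale at which the search can stop.

The questions raised in [1], of removing the dependence on the spread and reducing the factor $1/\varepsilon^d$ to $1/\varepsilon^{d/2}$, are not settled here. In the present structure they separate: the spread enters only through the number of levels, and the factor $1/\varepsilon^d$ only through the fine tables.
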